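# A short proof that Boshernitzan's condition allows any subexponential complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cyr and Kra proved that a minimal subshift satisfying Boshernitzan's condition can exceed any prescribed subexponential complexity along a subsequence. We give a self-contained proof, under a page long, based on a single recursion on words. A small variation gives the best possible constant in Boshernitzan's condition.

## 1. Introduction

A *subshift* is a nonempty closed set $Y\subseteq\{0,1\}^{\mathbb Z}$ with $\sigma Y=Y$, where $\sigma$ is the left shift. Let $\mathcal L_n(Y)$ be the set of words of length $n$ that occur in points of $Y$, and let $P_Y(n)=|\mathcal L_n(Y)|$. For a word $w$, let $[w]$ be the set of $y\in Y$ in which $w$ occurs starting at position $0$. Write $\#_w(u)$ for the number of occurrences of $w$ in a word $u$, with overlaps allowed.

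**Theorem 1.** *Let $(a_n)$ be positive integers with $\limsup_{n\to\infty}\frac1n\log a_n=0$. There is a minimal, uniquely ergodic subshift $Y\subseteq\{0,1\}^{\mathbb Z}$ such that*
$$\limsup_{n\to\infty}\frac{P_Y(n)}{a_n}=\infty ,$$
*and there are integers $n_1<n_2<\cdots$ such that its invariant probability measure $\mu$ satisfies*
$$n_k\,\mu([w])\ge\tfrac13\qquad\text{for all } k \text{ and all } w\in\mathcal L_{n_k}(Y).$$

With an unspecified positive constant in place of $\frac13$, the last property is *Boshernitzan's condition* (B), and the statement is the main theorem of Cyr and Kra [3, Theorem 1.1].

### Previous work

The only earlier proof I know is that of [3]. It starts from a Sturmian shift with a well approximable angle and uses the three gap theorem to control cylinder measures. It then builds several layers of uniquely decipherable codes and carries the measure estimates through an induction. Unique ergodicity comes from Boshernitzan's theorem [1] that a minimal subshift satisfying (B) is uniquely ergodic.

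The two halves of the statement have also been studied separately.

- **Complexity.** Donoso, Durand, Maass and Petite [5] constructed minimal subshifts whose complexity is linear along one subsequence and reaches a prescribed subexponential rate along another. Pavlov and Schmieding [9] showed that such oscillation, together with minimality and unique ergodicity, is generic in the closure of the infinite transitive subshifts. Sell and Sieron [10, Example 4.11 and Remark 4.12] showed that a Toeplitz sequence with one hole per period can have superpolynomial complexity along one subsequence, although it always has linear complexity along another.
- **Condition (B).** Liu and Qu [7] proved (B) for simple Toeplitz subshifts on two letters. Chaika, Damanik, Fillman and Gohlke [2, Theorem 3.2] gave a sufficient criterion for (B) for $S$-adic subshifts. It asks for infinitely many bounded stretches of substitutions, each consisting of a "word builder" between two substitutions with positive matrices.

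### What is new

The main contribution is the proof in Section 2. We fill the holes of a one-hole Toeplitz construction with *the list of all binary words of a given length*. This one list does both jobs. It contains every word of that length, which gives large complexity. It also contains equally many zeros and ones, which gives (B).

The proof therefore needs no Sturmian shifts, no Diophantine approximation, no unique decipherability, and no estimates carried through an induction. It does not use Boshernitzan's theorem or a criterion such as that of [2], and it has no separate stages devoted to (B). Beyond compactness and basic measure theory, it uses only the fact that every subshift carries an invariant probability measure.

Several ingredients are borrowed, although all are proved below. Hole filling, and the unique ergodicity of regular Toeplitz systems, go back to Jacobs and Keane [6]. Inserting all words of a large length to beat a subexponential rate is the device of [5]. The observation that a short window meets only one hole is used in [10, Remark 4.12] to count words. Here it is used to bound their measures.

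Section 3, which is not needed for Theorem 1, improves the constant $\frac13$ to the optimal asymptotic value $1$. I have not seen this strengthening elsewhere.

## 2. Proof of Theorem 1

**Construction.** We define words $B_1,B_2,\dots$ and put $n_k=|B_k|+1$. Let $B_1$ be the empty word. Given $B_k$, choose $m_k\ge k$ with
$$2^{m_k}\ge k\,a_{m_kn_k}.$$
This is possible because $\frac1m\log a_{mn_k}\to0$ as $m\to\infty$.

Let $W_k=c_1c_2\cdots c_{L_k}$ be the concatenation, in any order, of all $2^{m_k}$ binary words of length $m_k$. Exactly half of the letters $c_i$ are $0$, and $L_k\geq 2$. Set
$$B_{k+1}=B_k\,c_1\,B_k\,c_2\,B_k\cdots B_k\,c_{L_k}\,B_k,\qquad\text{so that}\quad n_{k+1}=(L_k+1)\,n_k. \tag{1}$$

Let $Y_k$ be the set of all bi-infinite sequences of the form
$$\cdots B_k * B_k * B_k * B_k\cdots, \tag{2}$$
where the origin may lie anywhere and each *hole* $*$ is filled arbitrarily with $0$ or $1$. The holes occupy one residue class modulo $n_k$. It does not matter whether a sequence has several such representations.

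The set $Y_k$ is nonempty and shift-invariant. It is closed, being a union of $n_k$ closed sets, one for each residue class. By (1), $Y_{k+1}\subseteq Y_k$. By compactness,
$$Y=\bigcap_{k\ge1}Y_k$$
is a subshift. Every point of $Y$ contains every $B_k$.

**Step 1: complexity.** Every binary word $d_1\cdots d_{m_k}$ occurs in $W_k$. Hence $B_kd_1B_kd_2\cdots B_kd_{m_k}$ occurs in $B_{k+1}$. These are $2^{m_k}$ distinct words of length $m_kn_k$, so
$$P_Y(m_kn_k)\ge 2^{m_k}\ge k\,a_{m_kn_k}.$$
Thus $\limsup_n P_Y(n)/a_n=\infty$.

**Step 2: minimality.** Let $w$ be a word occurring in $Y$, and take any $k$ with $n_k\ge|w|$. An occurrence of $w$ in (2) meets at most one hole, so $w$ occurs in $B_k0B_k$ or in $B_k1B_k$. By (1), each of these two words occurs at least $L_k/2$ times in $B_{k+1}$. Therefore
$$\#_w(B_{k+1})\ge L_k/2. \tag{3}$$
In particular, $w$ occurs in every point of $Y$. So every orbit is dense, and $Y$ is minimal.

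**Step 3: unique ergodicity.** Let $\mu$ be any invariant probability measure on $Y$, let $w$ be any nonempty word, and let $k\geq1$. Write a point $y\in Y$ in the form (2), and consider the $n_k$ windows of length $|w|$ that start at $0,1,\dots,n_k-1$. At most $|w|$ of them meet a hole. The others lie inside copies of $B_k$, and they take each possible position within $B_k$ exactly once. Hence
$$\#_w(B_k)\le\sum_{j=0}^{n_k-1}\mathbf 1_{[w]}(\sigma^jy)\le\#_w(B_k)+|w|.$$
Integrating with respect to $\mu$ gives
$$\#_w(B_k)\le n_k\,\mu([w])\le\#_w(B_k)+|w|. \tag{4}$$
So $\mu([w])=\lim_k\#_w(B_k)/n_k$, which does not depend on $\mu$. These values determine an invariant measure, so $Y$ is uniquely ergodic.

**Step 4: condition (B).** Let $w\in\mathcal L_{n_k}(Y)$. By (4) at level $k+1$, followed by (3) and (1),
$$n_k\,\mu([w])\ \ge\ \frac{n_k}{n_{k+1}}\,\#_w(B_{k+1})\ \ge\ \frac{L_k}{2(L_k+1)}\ \ge\ \frac13 .$$
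This proves Theorem 1. ∎

## 3. The optimal constant

For a uniquely ergodic subshift $Y$, put
$$\varepsilon(n)=\min\{\mu([w]):w\in\mathcal L_n(Y)\}.$$
Condition (B) says that $\limsup_n n\,\varepsilon(n)>0$. The Morse–Hedlund theorem [8] states that an infinite subshift has $P_Y(n)\ge n+1$ for all $n$. In that case
$$n\,\varepsilon(n)\le \frac{n}{P_Y(n)}<1. \tag{5}$$
So the following result cannot be improved.

**Theorem 2.** *For every sequence $(a_n)$ as in Theorem 1, there is a minimal, uniquely ergodic subshift $Y\subseteq\{0,1\}^{\mathbb Z}$ with*
$$\limsup_{n\to\infty}\frac{P_Y(n)}{a_n}=\infty\qquad\text{and}\qquad\limsup_{n\to\infty}\,n\,\varepsilon(n)=1.$$

*Proof.* Use the recursion (1) and the same definition of $Y$, but change some of the filling words. When $3\mid k$, choose $W_k$ as before. When $k\equiv1\pmod 3$, take $W_k=0^k$ and $W_{k+1}=1^k$.

Steps 1 and 2 apply to all $k$ divisible by $3$, and Step 3 applies to all $k$. So $Y$ is minimal and uniquely ergodic, and $\limsup_n P_Y(n)/a_n=\infty$. In particular $Y$ is infinite, so (5) holds.

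Now let $k\equiv1\pmod3$. Then
$$B_{k+1}=(B_k0)^kB_k,\qquad B_{k+2}=(B_{k+1}1)^kB_{k+1},\qquad n_{k+2}=(k+1)^2n_k.$$
Let $w\in\mathcal L_{kn_k}(Y)$. Since $kn_k<n_{k+1}$, the word $w$ occurs in $B_{k+1}0B_{k+1}$ or in $B_{k+1}1B_{k+1}$.

The first of these words equals $(B_k0)^{2k+1}B_k$, which has period $n_k$. An occurrence of $w$ in it can therefore be moved left until it starts within the first $n_k$ letters. It then lies in the prefix of length $n_k-1+kn_k$, which is $B_{k+1}$.

So in both cases $w$ occurs in $B_{k+1}1B_{k+1}$, and hence at least $k$ times in $B_{k+2}$. By (4) at level $k+2$,
$$kn_k\,\mu([w])\ \ge\ kn_k\cdot\frac{k}{n_{k+2}}\ =\ \Big(\frac{k}{k+1}\Big)^2 .$$
Letting $k\to\infty$ and using (5) completes the proof. ∎

## 4. The application to Schrödinger operators

For $y\in Y$, define $H_y$ on $\ell^2(\mathbb Z)$ by
$$(H_yu)(n)=u(n+1)+u(n-1)+y_nu(n).$$
Damanik and Lenz [4, Theorem 2] proved that if $Y$ is minimal, aperiodic and satisfies (B), then all the operators $H_y$ have the same spectrum, and this spectrum is a Cantor set of Lebesgue measure zero. The subshifts above are minimal and infinite, hence aperiodic. As in [3], it follows that zero-measure Cantor spectrum is compatible with $\limsup_n P_Y(n)/a_n=\infty$ for any prescribed subexponential sequence $(a_n)$.

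## References

1. M. Boshernitzan, *A condition for unique ergodicity of minimal symbolic flows*, Ergodic Theory Dynam. Systems 12 (1992), 425–428.
2. J. Chaika, D. Damanik, J. Fillman and P. Gohlke, *Zero measure spectrum for multi-frequency Schrödinger operators*, arXiv:2009.11946.
3. V. Cyr and B. Kra, *Boshernitzan's condition, factor complexity, and an application*, arXiv:2006.01931.
4. D. Damanik and D. Lenz, *A condition of Boshernitzan and uniform convergence in the multiplicative ergodic theorem*, Duke Math. J. 133 (2006), 95–123.
5. S. Donoso, F. Durand, A. Maass and S. Petite, *On automorphism groups of low complexity subshifts*, arXiv:1501.00510.
6. K. Jacobs and M. Keane, *0-1-sequences of Toeplitz type*, Z. Wahrscheinlichkeitstheorie verw. Gebiete 13 (1969), 123–131.
7. Q.-H. Liu and Y.-H. Qu, *Uniform convergence of Schrödinger cocycles over simple Toeplitz subshift*, Ann. Henri Poincaré 12 (2011), 153–172.
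8. M. Morse and G. A. Hedlund, *Symbolic dynamics*, Amer. J. Math. 60 (1938), 815–866.
9. R. Pavlov and S. Schmieding, *On the structure of generic subshifts*, arXiv:2203.15159.
10. D. Sell and F. Sieron, *Almost automorphic subshifts with finiteness conditions for the boundary of the separating cover*, arXiv:2409.06005.
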